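\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\Fb}{{\mathbb F}}
\newcommand{\Nb}{{\mathbb N}}
\newcommand{\Qb}{{\mathbb Q}}
\newcommand{\Zb}{{\mathbb Z}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\slower}{\underline{s}}
\newcommand{\eps}{\varepsilon}
\newcommand{\acts}{\curvearrowright}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rk}{rk}
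\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\err}{err}

\begin{document}

\title[Sofic dimension and nonamenable amalgamation]{Sofic dimension, $L^2$-Betti numbers, and nonamenable amalgamation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every sofic action of a finitely presented group $G$ has lower sofic dimension at least
$\beta_1^{(2)}(G)-\beta_0^{(2)}(G)+1$. We then extend the amalgamated free product formula of Dykema, Kerr, and Pichot
to three settings in which the common subgroup need not be amenable. One of them shows that an amalgam of two
finitely generated free groups is sofic whenever the common subgroup is compressed in one of the factors.
\end{abstract}

\maketitle

\section{Introduction}

One can gauge how freely a group is put together by counting its approximate actions on large finite sets.
A free group of rank $r$ has $d!^r$ actions on $d$ points, and relations use up some of this freedom.
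The exponent that survives is the sofic dimension $s(G)$ of Dykema, Kerr, and Pichot \cite{DKP}, which for groups was also
found by Ab\'ert, Bowen, and Nikolov. It has a version $s(G,X)$ for measure-preserving actions, which equals $s(G)$ when $X$ is a point,
and a lower version $\slower$ defined with a limit infimum. A group or action with $s=\slower$ is called approximation regular.
The linear counterpart of this count is the von Neumann dimension of the space of $1$-cocycles, namely
\[
b(G)=\beta_1^{(2)}(G)-\beta_0^{(2)}(G)+1 .
\]
This number computes non-microstates free entropy dimension \cite{MinShl05} and gives lower bounds for the sofic entropy
of certain algebraic actions \cite{GabSew15}.

The main theorem of \cite{DKP} states that
\begin{equation}\label{E-formula}
s(G_1*_HG_2)=s(G_1)+s(G_2)-s(H)
\end{equation}
when $G_1$ and $G_2$ are approximation regular and $H$ is amenable, in which case $s(H)=1-|H|^{-1}$.
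That paper also treats actions when $H$ is trivial. The formula was proved for equivalence relations in \cite{DKPOE},
and for ergodic groupoids by Graham and Pichot \cite{GraPic13}. In each case the common part is amenable,
and tilings are used to match the models of the two factors. Graham and Pichot ask whether amenability can be weakened,
for instance to a condition on the first $L^2$-Betti number \cite[Question~2]{GraPic13}.

In this paper we produce models from cohomology, with no splitting of the group required. Our main result,
Theorem~\ref{T-lower}, states that every sofic action of a finitely presented group $G$ satisfies
\[
\slower(G,X)\geq b(G).
\]
In particular $\slower(G)\geq b(G)$ for every finitely presented sofic group. We know of no earlier general inequality
between these invariants. The proof starts from one good model and regards its coverings as the actions of
an auxiliary finitely presented group. That group has a residually finite rationally solvable (RFRS) quotient which retains its cocycles.
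A theorem of Kielak \cite{Kie20} then supplies a height function on the Cayley graph of the quotient. After we cut at a sparse
set of heights, the permutations attached to the expected number of edges can be chosen independently.

Several of these steps have precedents. Free quotients were obtained from cyclic covers by Baumslag and Pride \cite{BauPri78},
and from $L^2$-Betti numbers by Lackenby \cite{Lac10}. Discarding the highest edge of each cycle is an idea
used by Mineyev \cite{Min12}. Closest to our construction are Poulin and Wr\'obel's computation of the cost of one-relator groups
by repeated rerouting of edges \cite{PouWro26} and Son's proof that these groups are sofic \cite{Son26}, in which the rerouted paths are
recorded by a cocycle.

Section~\ref{S-models} fixes notation, Section~\ref{S-heights} constructs the height function, and Section~\ref{S-lower} proves the lower bound.
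The last three sections give affirmative answers to the question of Graham and Pichot in three settings.
In Section~\ref{S-betti} we replace amenability by the condition $\beta_1^{(2)}(H)=0$. Theorem~\ref{T-amalgam} gives
\[
s(G_1*_HG_2)=s(G_1)+s(G_2)-1+\frac{1}{|H|}
\]
whenever the amalgam is finitely presented and sofic and $s(G_i)=b(G_i)$ for $i=1,2$, and it gives the same formula for actions.
In Section~\ref{S-rich} we show that $s(G,X)=b(G)$ when $G$ is finitely presented and virtually RFRS and the action is sofic and rich,
meaning that it factors onto every finite transitive $G$-set. This leads to an exact formula, Theorem~\ref{T-rich amalgam},
with no restriction on the Betti numbers of $H$. In Section~\ref{S-free} we take $G_1$ to be finitely presented and RFRS,
$H$ to be an $L^2$-independent free subgroup of $G_1$, and $G_2$ to be any countable group containing $H$.
By Theorem~\ref{T-free}, an action of the amalgam which is sofic on both factors and rich on $G_1$ is itself sofic and satisfies
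\[
\slower(G_1*_HG_2,X)=\slower(G_1,X)+\slower(G_2,X)-\slower(H,X),
\]
with no regularity assumption. None of these results requires the action to be free or ergodic.

We do not prove the reverse inequality $s(G)\leq b(G)$. For this reason the hypothesis on the factors in Theorem~\ref{T-amalgam}
is formally stronger than approximation regularity, although we know of no sofic group for which $s(G)\neq b(G)$.
Our amalgamation results thus go beyond amenable $H$ but do not subsume \eqref{E-formula} in its full generality.

\section{Models and cocycles}\label{S-models}

Groups are countable, and an action $G\acts(X,\mu)$ is a measure-preserving action on a standard probability space, possibly a point.

\begin{definition}
A \emph{test} for $G\acts(X,\mu)$ is a triple $\tau=(F,\cP,\delta)$ where $F\subseteq G$ is finite, $\cP$ is a finite collection
of measurable subsets of $X$, and $\delta>0$. A \emph{$\tau$-model} on a nonempty finite set $V$ is a pair of maps
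$\sigma:G\to\Sym(V)$ and $\varphi:V\to X$ such that $\sigma_e$ is the identity and, for all $g,h\in F$ and $Y\in\cP$,
\begin{enumerate}
\item[(M1)] $\sigma_g\sigma_h$ and $\sigma_{gh}$ differ at fewer than $\delta|V|$ points,
\item[(M2)] $\sigma_g$ has fewer than $\delta|V|$ fixed points if $g\neq e$,
\item[(M3)] $\big||\varphi^{-1}(Y)|-\mu(Y)|V|\big|<\delta|V|$,
\item[(M4)] $|\sigma_g\varphi^{-1}(Y)\,\triangle\,\varphi^{-1}(gY)|<\delta|V|$.
\end{enumerate}
The action is \emph{sofic} if every test has a model. A test is made \emph{finer} by enlarging $F$ and $\cP$ and shrinking $\delta$.
\end{definition}

For a finite set $E\subseteq G$ let $N_E(\tau,d)$ be the number of restrictions $\sigma|_E$ of $\tau$-models on $\{1,\dots,d\}$. Put
\[
s_E(G,X)=\inf_\tau\limsup_{d\to\infty}\frac{\log N_E(\tau,d)}{d\log d},
\]
and define $\slower_E(G,X)$ using a limit infimum. Then
\begin{equation}\label{E-gen}
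s(G,X)=\sup_Es_E(G,X),\qquad \slower(G,X)=\sup_E\slower_E(G,X),
\end{equation}
where $E$ runs over the finite subsets of any generating set of $G$. This is \cite[Prop.~5.3]{DKP} in different notation.
Indeed, a unital homomorphism from a finite-dimensional $^*$-subalgebra of $L^\infty(X,\mu)$ to $\mathbb C^d$ is induced by a map
$\{1,\dots,d\}\to X$, and there are only exponentially many such homomorphisms, so they need not be counted.
Null sets cause no trouble, since any given one can be included in $\cP$.

If we adjoin at most $\delta|V|/2$ fixed points to an $(F,\cP,\delta/2)$-model on $V$, we obtain an $(F,\cP,\delta)$-model.
We call this \emph{padding}. Together with disjoint unions, it shows that an action is sofic if and only if $\slower(G,X)\geq0$.

Write $\Fb(A)$ for the free group on a set $A$. The Schreier graph of an $\Fb(A)$-set $\Omega$ has an edge $(a,\omega)$ from $\omega$ to $a\omega$
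for all $a\in A$ and $\omega\in\Omega$. Words are read from right to left. Every function $c$ from $A\times\Omega$ to a group extends uniquely to
a \emph{cocycle} on $\Fb(A)\times\Omega$, that is, to a function satisfying
\[
c(uw,\omega)=c(u,w\omega)c(w,\omega).
\]
Suppose now that $A$, $\Omega$, and $R\subseteq\Fb(A)$ are finite. Let $\err_R(\Omega)$ be the proportion of points of $\Omega$ moved by some element of $R$.
Let $Z(R,\Omega)$ be the vector space of $\Qb$-valued cocycles which vanish on $R\times\Omega$.

Define the Fox derivative $D:\Fb(A)\to(\Qb\Fb(A))^A$ by letting $D(a)$ be the $a$th unit column vector and requiring that $D(uw)=D(u)w+D(w)$.
Let $J_R$ be the matrix with columns $D(r)$ for $r\in R$. A matrix $J$ over $\Qb\Fb(A)$ induces a linear map $J^\Omega$ between powers of $\Qb\Omega$.
For a $\Qb$-valued cocycle $c$, the value $c(w,\omega)$ is the pairing of $c|_{A\times\Omega}$ with $D(w)\omega\in(\Qb\Omega)^A$. Hence
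\begin{equation}\label{E-Z}
\dim Z(R,\Omega)=|A||\Omega|-\rank J_R^\Omega .
\end{equation}

We refer to \cite{Luc02} for $L^2$-invariants. Write $\cU(G)$ for the algebra of operators affiliated with the group von Neumann algebra, so that
$\beta_i^{(2)}(G)=\dim H_i(G;\cU(G))$ and $\beta_0^{(2)}(G)=|G|^{-1}$. Write $\rk_G$ for the von Neumann rank of matrices over $\Qb G$,
and $I_G\subseteq\Qb G$ for the augmentation ideal. The exact sequence
\[
0\to H_1(G;\cU(G))\to I_G\otimes_{\Qb G}\cU(G)\to\cU(G)\to H_0(G;\cU(G))\to0
\]
shows that $b(G)=\dim(I_G\otimes_{\Qb G}\cU(G))$. If $G=\langle A\,|\,R\rangle$ is a finite presentation then $I_G$ is the cokernel of $J_R$ over $\Qb G$, and so
\begin{equation}\label{E-b}
b(G)=|A|-\rk_GJ_R .
\end{equation}

We will use the sofic version of L\"uck's approximation theorem, which goes back to Elek and Szab\'o \cite{EleSza05}.
See also \cite[Thm.~1.3]{Jai19}.

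\begin{theorem}\label{T-approx}
Let $G$ be a quotient of $\Fb(A)$ with $A$ finite. Let $(\Omega_n)$ be finite $\Fb(A)$-sets such that the proportion of points fixed by a word $w$
tends to $1$ if $w$ is trivial in $G$ and to $0$ otherwise. Then $\rank J^{\Omega_n}/|\Omega_n|\to\rk_GJ$ for every finite matrix $J$ over $\Qb\Fb(A)$.
\end{theorem}

\section{Heights on Cayley graphs of RFRS groups}\label{S-heights}

A group $\Gamma$ is \emph{RFRS} \cite{Ago08} if it has a chain $\Gamma=\Gamma_0\geq\Gamma_1\geq\cdots$ of finite index normal subgroups
with trivial intersection such that $\Gamma_{i+1}$ contains the kernel of $\Gamma_i\to H_1(\Gamma_i;\Qb)$ for every $i$.
This property passes to subgroups. RFRS groups are torsion-free and satisfy the Atiyah conjecture by a theorem of Schick (see \cite{Kie20}).
Thus the division closure $\cD(\Gamma)$ of $\Qb\Gamma$ in $\cU(\Gamma)$ is a skew field, and $\rk_\Gamma$ is the rank over $\cD(\Gamma)$.

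The \emph{Novikov ring} of an epimorphism $\psi:\Lambda\to\Zb$ consists of the formal sums $\sum_{\lambda\in\Lambda}x_\lambda\lambda$
with rational coefficients whose support meets each set $\{\psi\geq n\}$ in a finite set.
The following is \cite[Thm.~5.2]{Kie20} for a chain complex with two terms. See also \cite[Thm.~7.1]{OkuSch24}.

\begin{theorem}[Kielak]\label{T-Kielak}
Let $\Gamma$ be a nontrivial finitely generated RFRS group and $M$ an $n\times n$ matrix over $\Qb\Gamma$ which is invertible over $\cD(\Gamma)$.
Then there are a finite index subgroup $\Lambda\leq\Gamma$ and an epimorphism $\psi:\Lambda\to\Zb$, with Novikov ring $\cN$,
such that $M$ acts bijectively on $(\Qb\Gamma\otimes_{\Qb\Lambda}\cN)^n$.
\end{theorem}

For the rest of this section $\Gamma$ is a nontrivial RFRS group, $A$ is a finite set, and an epimorphism $\Fb(A)\to\Gamma$ is fixed.
The Cayley graph has edge set $A\times\Gamma$ and may have loops and multiple edges. The group $\Gamma$ acts on it freely on the right.
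Its finitely supported rational $1$-cycles form the kernel $Z$ of the map $(\Qb\Gamma)^A\to I_\Gamma$ given by $c\mapsto\sum_a(a-1)c_a$.
As a right module, $Z$ is generated by the vectors $D(r)$ with $r$ trivial in $\Gamma$.

Let $W$ be the span of $Z$ in the right vector space $\cD(\Gamma)^A$. The quotient
$\cD(\Gamma)^A/W=I_\Gamma\otimes_{\Qb\Gamma}\cD(\Gamma)$ has dimension $b(\Gamma)$.
Call $T\subseteq A$ a \emph{basis} if the vectors $(a-1)\otimes1$ for $a\in T$ form a basis of this quotient.
Fix a basis $T$ and put $P=A\setminus T$. Then $|T|=b(\Gamma)$, and the projection $W\to\cD(\Gamma)^P$ is an isomorphism.
We call $(a,g)$ a $T$-edge or a $P$-edge according as $a\in T$ or $a\in P$.
By a circuit we mean a simple closed path, which may be a loop or a pair of parallel edges.

\begin{lemma}\label{L-height}
There are a finite index subgroup $\Lambda\leq\Gamma$, an epimorphism $\psi:\Lambda\to\Zb$, and a height function $\eta:A\times\Gamma\to\Zb$
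satisfying $\eta(a,g\lambda)=\eta(a,g)+\psi(\lambda)$ for all $\lambda\in\Lambda$, such that
\begin{enumerate}
\item[(i)] the endpoints of each $P$-edge are joined by a path, possibly empty, whose edges all have strictly smaller height, and
\item[(ii)] in each circuit, every edge of maximal height is a $P$-edge.
\end{enumerate}
\end{lemma}

\begin{proof}
If $P$ is empty then the Cayley graph is a tree, and we may take $\Lambda=\Gamma$, any epimorphism $\psi$, and $\eta(a,g)=\psi(g)$.
Otherwise let $J$ be an $A\times P$ matrix whose columns lie in $Z$ and form a basis of $W$.
A subscript $P$ will denote the rows indexed by $P$. The square matrix $J_P$ is invertible over $\cD(\Gamma)$.
Apply Theorem~\ref{T-Kielak} to it to obtain $\Lambda$, $\psi$, and $\cN$. Set $\cM=\Qb\Gamma\otimes_{\Qb\Lambda}\cN$ and
\[
\Phi=JJ_P^{-1}:\cM^P\to\cM^A ,
\]
so that $\Phi(x)_P=x$ for all $x$.

We claim that $c=\Phi(c_P)$ for every $c\in Z$. Let $\Lambda_0=\ker\psi$ and pick $t\in\Lambda$ with $\psi(t)=1$.
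The powers of $t$ are linearly independent over $\cU(\Lambda_0)$, so $\cD(\Lambda_0)$ and $t^{\pm1}$ generate a skew Laurent polynomial ring.
This is an Ore domain containing $\Qb\Lambda$. It is contained both in $\cD(\Lambda)$ and in the skew field of Laurent series
$\cL=\cD(\Lambda_0)((t^{-1}))$, and $\cL$ contains $\cN$. Both skew fields contain its Ore field of fractions,
and so a matrix over $\Qb\Lambda$ has the same rank over each of them.
Now $J$ and the augmented matrix $(J\,|\,c)$ both have rank $|P|$ over $\cD(\Gamma)$.
Viewed as matrices over $\Qb\Lambda$, they therefore both have von Neumann rank $[\Gamma:\Lambda]|P|$, and hence they have the same rank over $\cL$.
Thus $c=Jy$ for some $y\in(\Qb\Gamma\otimes_{\Qb\Lambda}\cL)^P$. The rows in $P$ give $y=J_P^{-1}c_P$, which proves the claim.

Choose representatives $g_i$ for the left cosets of $\Lambda$ and put $\ell(g_i\lambda)=\psi(\lambda)$ for $\lambda\in\Lambda$.
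We view the elements of $\cM$ as formal sums over $\Gamma$. For a vector $x$ over $\cM$ let $\deg x$ be the maximum of $\ell$ on the supports of its entries.
An $\cN$-linear map between finite powers of $\cM$ is given by a finite matrix over $\cN$, so it raises degrees by at most a constant.
Take $C\in\Nb$ such that $\deg\Phi(x)\leq\deg x+C$ for all $x$, and define
\[
\eta(a,g)=\begin{cases}\ell(g)&\text{if }a\in P,\\ \ell(g)-C-1&\text{if }a\in T.\end{cases}
\]
A circuit defines a nonzero $c\in Z$. By the claim, $c_P\neq0$ and the $T$-edges of $c$ have height at most $\deg c_P-1$. This proves (ii).

Now let $p=(a,g)$ be a $P$-edge, regarded as an element of $\cM^P$. Write $J_P^{-1}p=y'+y''$, where $y'$ has finite support and
$\deg y''$ is so small that $\deg Jy''<\ell(g)$. Then
\[
c=Jy'=\Phi(p)-Jy''
\]
lies in $Z$. We have $\deg(c_P-p)<\ell(g)$ and $\deg c\leq\ell(g)+C$. Thus $p$ is in the support of $c$,
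and all other edges in the support have smaller height. An edge in the support of a finitely supported cycle
cannot be a bridge of that support, and (i) follows.
\end{proof}

Let $\widetilde\Gamma=\Gamma*\Fb(T)$. We denote the free generators of the second factor by $\tilde a$ for $a\in T$.
Let $\pi:\widetilde\Gamma\to\Gamma$ be the retraction with $\pi(\tilde a)=a$.
For a finite index subgroup $\Delta\leq\Gamma$, call a set $\Sigma\subseteq A\times\Gamma/\Delta$ \emph{spanning} if the edges $(a,g)$ with
$(a,g\Delta)\in\Sigma$ connect all vertices of the Cayley graph. We use the same term for any finitely generated group.

\begin{lemma}\label{L-reroute}
Let $R\subseteq\Fb(A)$ be a finite set of words which are trivial in $\Gamma$, and let $\eps>0$.
Then there is a finite index subgroup $\Delta\leq\Gamma$ for which the following hold, with $\Omega=\Gamma/\Delta$.
\begin{enumerate}
\item There is a cocycle $\alpha:\Fb(A)\times\Omega\to\widetilde\Gamma$ such that
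\begin{enumerate}
\item[(a)] $\pi(\alpha(w,\omega))$ is the image of $w$ in $\Gamma$ for all $w$ and $\omega$,
\item[(b)] $\alpha(a,\omega)=\tilde a$ for all $a\in T$ and $\omega\in\Omega$,
\item[(c)] fewer than $\eps|\Omega|$ points $\omega$ satisfy $\alpha(r,\omega)\neq e$ for some $r\in R$.
\end{enumerate}
\item There is a spanning set $\Sigma\supseteq T\times\Omega$ with $|\Sigma|\leq(|T|+\eps)|\Omega|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $\Lambda$, $\psi$, $\eta$ from Lemma~\ref{L-height}, and a function $\ell:\Gamma\to\Zb$ with $\ell(g\lambda)=\ell(g)+\psi(\lambda)$ for $\lambda\in\Lambda$.
Let $L\in\Nb$ be large and put $\Delta=\psi^{-1}(L\Zb)$. Modulo $L$, the functions $\ell$ and $\eta(a,\cdot)$ are defined on $\Omega$,
and each of them takes every value equally often.

(1) Let $\cB$ be the set of all edges of height at most $0$, and $\cT$ the set of $T$-edges with height in $(0,L]$.
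Label an edge $(a,g)\in\cB$ by $a\in\Gamma$, and an edge $(a,g)\in\cT$ by $\tilde a$.
Multiplying these labels or their inverses, we assign an element of $\widetilde\Gamma$ to every path in $\cB\cup\cT$.
By (ii), every circuit in $\cB\cup\cT$ lies in $\cB$ and hence has trivial label. The label of a path therefore depends only on its endpoints.
It is unchanged under right translation by $\ker\psi$. By (i) and induction on the height, the endpoints of every edge of height
at most $L$ are joined by a path in $\cB\cup\cT$.

Given $(a,\omega)\in A\times\Omega$, the edges $(a,g)$ with $g\in\omega$ and height in $(0,L]$ form a single orbit of $\ker\psi$.
Choose one, and let $\alpha(a,\omega)$ be the label of a path from $g$ to $ag$ in $\cB\cup\cT$.
This does not depend on the choices, and (a) and (b) are immediate.

Since $\Lambda$ has finite index, there is a $C_1\in\Nb$ independent of $L$ such that, for all $g\in\Gamma$ and $r\in R$,
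the heights on the closed path spelled by $r$ from $g$ are within $C_1$ of $\ell(g)$.
If $C_1<\ell(g)\leq L-C_1$ then these heights all lie in $(0,L]$. In that case $\alpha(r,g\Delta)$ is the label of a closed path in $\cB\cup\cT$
and so is trivial. The cosets with no such representative $g$ make up a proportion at most $2C_1/L$ of $\Omega$. This gives (c) for large $L$.

(2) There are finitely many $\Lambda$-orbits of edges. Hence there is a $C_2\in\Nb$ independent of $L$ such that the path in (i) for a $P$-edge $p$
can always be chosen with heights at least $\eta(p)-C_2$. Let $\Sigma$ consist of $T\times\Omega$ and the images of the $P$-edges
whose height is congruent to one of $1,\dots,C_2$ modulo $L$. For each $j\in\Zb$, induction on the height shows that the endpoints of every edge
with height in $(jL,(j+1)L]$ are joined by edges lying over $\Sigma$. So $\Sigma$ is spanning, and $|\Sigma|\leq(|T|+C_2|P|/L)|\Omega|$.
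\end{proof}

\section{A lower bound for finitely presented groups}\label{S-lower}

The groups of interest here need not have any finite quotients. We will apply the previous section to an auxiliary group, by way of the next two lemmas.
The tower in the first of them is the one studied by Koberda and Suciu \cite{KobSuc20}.

\begin{lemma}\label{L-quotient}
Let $Q=\langle A\,|\,R\rangle$ be a finite presentation and let $z>0$. Suppose that $\dim Z(R,\Omega)\geq z|\Omega|$ for every finite $Q$-set $\Omega$.
Then $Q$ has a nontrivial RFRS quotient $\Gamma$ with $b(\Gamma)\geq z$.
\end{lemma}

\begin{proof}
Put $Q_0=Q$, and let $Q_{i+1}$ consist of the elements of $Q_i$ on which every homomorphism $Q_i\to\Zb$ is even.
Inductively, $Q_{i+1}$ is characteristic and of finite index in the finitely generated group $Q_i$, and so it is normal in $Q$.
Let $N=\bigcap_iQ_i$ and $\Gamma=Q/N$. By induction on $j$, every homomorphism $Q_i\to\Zb$ maps $Q_{i+j}$ into $2^j\Zb$.
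It therefore vanishes on $N$. Consequently an element of $Q_i/N$ which is trivial in $H_1(Q_i/N;\Qb)$ lies in $Q_{i+1}/N$, and so $\Gamma$ is RFRS.
The hypothesis for a one-point set gives a nonzero homomorphism $Q\to\Zb$, so $\Gamma$ is nontrivial.

Let $\Omega_i=Q/Q_i$. An element $c\in Z(R,\Omega_i)$ descends to a cocycle on $Q\times\Omega_i$.
For each $\omega$ the restriction of $c(\cdot,\omega)$ to $Q_i$ is a homomorphism to $\Qb$ with cyclic image, and hence vanishes on $N$.
Thus $Z(R,\Omega_i)\subseteq Z(R',\Omega_i)$ for every finite set $R'$ of words which are trivial in $\Gamma$.
Choose $R'$ so that the columns of $J_{R'}$ span the space $W$ of Section~\ref{S-heights}.
The sets $\Omega_i$ satisfy the hypothesis of Theorem~\ref{T-approx} for $\Gamma$, and so by \eqref{E-Z}
\[
b(\Gamma)=|A|-\rk_\Gamma J_{R'}=\lim_{i\to\infty}\frac{\dim Z(R',\Omega_i)}{|\Omega_i|}\geq z .\qedhere
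\]
\end{proof}

\begin{lemma}\label{L-many}
Under the hypotheses of Lemma~\ref{L-quotient}, for every $\delta>0$ there is a $q\in\Nb$ with the following property.
For every $m\in\Nb$, a set $U$ with $qm$ elements carries at least $m!^{zq}$ actions of $\Fb(A)$ for which $\err_R(U)<\delta$.
\end{lemma}

\begin{proof}
Take $\Gamma$ from Lemma~\ref{L-quotient} and a basis $T\subseteq A$, so that $|T|\geq z$.
Take $\Omega$ and $\alpha$ from Lemma~\ref{L-reroute} with $\eps=\delta$. Put $q=|\Omega|$ and $U=\Omega\times\{1,\dots,m\}$.
Every function $\theta:T\times\Omega\to\Sym(m)$ defines an action of the free product $\widetilde\Gamma$ on $U$ by
\[
g(\omega,i)=(g\omega,i)\quad(g\in\Gamma),\qquad \tilde a(\omega,i)=(a\omega,\theta(a,\omega)i)\quad(a\in T).
\]
For $a\in A$ set $a\cdot(\omega,i)=\alpha(a,\omega)(\omega,i)$. By (a) this maps the fibre over $\omega$ bijectively onto the fibre over $a\omega$.
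We thus obtain an action of $\Fb(A)$, and the cocycle identity gives $w\cdot(\omega,i)=\alpha(w,\omega)(\omega,i)$ for all words $w$.
By (c) we have $\err_R(U)<\delta$. By (b) the action determines $\theta$, for which there are $m!^{|T|q}$ choices.
\end{proof}

\begin{theorem}\label{T-lower}
Let $G$ be a finitely presented group and $G\acts(X,\mu)$ a sofic action. Then
\[
\slower(G,X)\geq\beta_1^{(2)}(G)-\beta_0^{(2)}(G)+1 .
\]
\end{theorem}

\begin{proof}
Since $\slower(G,X)\geq0$, we may assume that $b(G)>0$. Let $0<\eps<b(G)$, let $\tau=(F,\cP,\delta)$ be a test, and put $\tau'=(F,\cP,\delta/2)$.
Take a finite presentation $G=\langle S\,|\,R\rangle$ with $S\subseteq G\setminus\{e\}$.
Represent each $g\in G$ by a word $\bar g\in\Fb(S)$, with $\bar e$ empty and $\bar g=g$ for $g\in S$.
For a finite $\Fb(S)$-set $V$ let $\sigma^V_g$ be the permutation by which $\bar g$ acts.

Call $V$ \emph{$n$-good} if $\err_R(V)<1/n$ and every word of length at most $n$ which is nontrivial in $G$ fixes fewer than $|V|/n$ points.
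Every word that is trivial in $G$ is a product of conjugates of elements of $R^{\pm1}$.
Hence any sequence whose $n$th term is $n$-good satisfies the hypothesis of Theorem~\ref{T-approx}.
In view of \eqref{E-Z} and \eqref{E-b}, we can therefore fix $n$ so large that for \emph{every} $n$-good set $V'$
the map $\sigma^{V'}$ satisfies (M1) and (M2) for $\tau'$ and
\begin{equation}\label{E-uniform}
\dim Z(R,V')\geq(b(G)-\eps)|V'| .
\end{equation}

Take a model $(\sigma,\varphi)$ on a set $V$ for a very fine test, and let $\Fb(S)$ act on $V$ through $\sigma|_S$.
For any prescribed finite set of words, the permutation by which a word acts then agrees with the value of $\sigma$ on its image in $G$
outside as small a proportion of points as we like. So we may assume that $V$ is $n$-good and that $(\sigma^V,\varphi)$ is a $\tau'$-model.
The set $V$ is fixed from now on.

Let $A=S\times V$, and let $x:\Fb(S)\times V\to\Fb(A)$ be the cocycle extending the identity map of $S\times V$. Put
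\[
R_V=\{x(r,v):r\in R,\ v\in V,\ rv=v\},\qquad Q=\langle A\,|\,R_V\rangle .
\]
For every finite $\Fb(A)$-set $U$ we make $V\times U$ into an $\Fb(S)$-set by
\[
w(v,u)=(wv,x(w,v)u).
\]
The projection to $V$ is equivariant with fibres of equal size, and
\[
\err_R(V\times U)\leq\err_R(V)+\err_{R_V}(U).
\]
Put $\delta'=1/n-\err_R(V)>0$. If $\err_{R_V}(U)<\delta'$ then $V\times U$ is $n$-good.
In that case $\sigma^{V\times U}$ and the map $(v,u)\mapsto\varphi(v)$ form a $\tau'$-model, because (M3) and (M4) are inherited from $V$.

In particular $V\times\Omega$ is $n$-good for every nonempty finite $Q$-set $\Omega$.
A function $c$ on $S\times V\times\Omega$ extends to a cocycle for $\Fb(S)$ on $V\times\Omega$ and also to a cocycle for $\Fb(A)$ on $\Omega$.
These are related by $c(w,(v,\omega))=c(x(w,v),\omega)$. Thus $Z(R,V\times\Omega)\subseteq Z(R_V,\Omega)$, and \eqref{E-uniform} gives
\[
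\dim Z(R_V,\Omega)\geq z|\Omega|,\qquad\text{where } z=(b(G)-\eps)|V| .
\]

We may therefore apply Lemma~\ref{L-many} to $Q$ and $\delta'$. It yields a $q\in\Nb$ and, for every $m$,
at least $m!^{zq}$ actions on a set $U$ of size $qm$, each giving a $\tau'$-model on $V\times U$.
These models have distinct restrictions to $S$, since the action of $S$ on $V\times U$ determines the action of $A$ on $U$.
For large $d$ take $m=\lfloor d/(q|V|)\rfloor$. After padding we have $N_S(\tau,d)\geq m!^{zq}$, and so by Stirling's formula
\[
\liminf_{d\to\infty}\frac{\log N_S(\tau,d)}{d\log d}\geq\frac{z}{|V|}=b(G)-\eps .
\]
As $\tau$ and $\eps$ were arbitrary, the theorem follows from \eqref{E-gen}.
\end{proof}

By \eqref{E-b}, a sofic group with $r$ generators and $k$ relators thus has $\slower(G)\geq r-k$.
The next corollary gives a partial answer to \cite[Question~3.4]{DKP}.

\begin{corollary}
Let $G$ be a finitely presented group with $s(G)=b(G)$. Then every sofic action of $G$ is approximation regular with $s(G,X)=s(G)$,
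and every finite index subgroup $H\leq G$ satisfies $s(H)-1=[G:H](s(G)-1)$.
\end{corollary}

\begin{proof}
We have $b(G)\leq\slower(G,X)\leq s(G,X)\leq s(G)$. The subgroup $H$ is finitely presented and sofic, so
$s(H)-1\geq b(H)-1=[G:H](b(G)-1)$. The opposite inequality is \cite[Prop.~3.3]{DKP}.
\end{proof}

\section{Amalgamation over subgroups with vanishing first $L^2$-Betti number}\label{S-betti}

For amalgamated free products of groups the following upper bound is \cite[Lemma~4.1]{DKP}. The same idea works for actions.

\begin{lemma}\label{L-upper}
Let $G$ be generated by subgroups $G_1$ and $G_2$, let $H\leq G_1\cap G_2$, and let $G\acts(X,\mu)$ be a sofic action. Then
\[
s(G,X)\leq s(G_1,X)+s(G_2,X)-1+\frac1{|H|}.
\]
\end{lemma}

\begin{proof}
Let $\eps>0$ and let $K\subseteq H$ be finite and nonempty. For $i=1,2$ let $E_i\subseteq G_i$ be a finite set containing $K$,
and let $\tau_i$ be a test for $G_i\acts X$. If $\tau_2$ is fine enough then, in every $\tau_2$-model on $d$ points,
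the map $g\mapsto\sigma_gv$ is injective on $K$ for all but $\eps d$ points $v$.
The group generated by $\sigma(K)$ then has at most $\rho d$ orbits, where $\rho=|K|^{-1}+\eps$.
A permutation commuting with this group is determined by its value at one point of each orbit.
So $\sigma|_K$ has at least $d!/d^{\rho d}$ conjugates.

The set of restrictions to $E_2$ of $\tau_2$-models is invariant under conjugation. Hence at most $N_{E_2}(\tau_2,d)d^{\rho d}/d!$ of them
have any given restriction to $K$. For a test $\tau$ for $G\acts X$ which is finer than $\tau_1$ and $\tau_2$ we obtain
\[
N_{E_1\cup E_2}(\tau,d)\leq N_{E_1}(\tau_1,d)\,N_{E_2}(\tau_2,d)\,\frac{d^{\rho d}}{d!}.
\]
By \eqref{E-gen} this gives $s(G,X)\leq s(G_1,X)+s(G_2,X)-1+\rho$. Now let $\eps\to0$ and let $K$ exhaust $H$.
\end{proof}

Let $G=G_1*_HG_2$ with $\beta_1^{(2)}(H)<\infty$, and let $\kappa$ be the dimension of the kernel of
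\[
H_1(H;\cU(G))\to H_1(G_1;\cU(G))\oplus H_1(G_2;\cU(G)).
\]
Taking dimensions in the Mayer--Vietoris sequence gives
\begin{equation}\label{E-MV}
b(G)=b(G_1)+b(G_2)-b(H)+\kappa,\qquad 0\leq\kappa\leq\min\big(\beta_1^{(2)}(H),\beta_2^{(2)}(G)\big).
\end{equation}

\begin{theorem}\label{T-amalgam}
Suppose that $G=G_1*_HG_2$ is finitely presented and that $\beta_1^{(2)}(H)<\infty$. Then every sofic action $G\acts(X,\mu)$ satisfies
\[
b(G_1)+b(G_2)-b(H)\leq\slower(G,X)\leq s(G,X)\leq s(G_1,X)+s(G_2,X)-1+\frac1{|H|}.
\]
If $\beta_1^{(2)}(H)=0$ and $s(G_i,X)=b(G_i)$ for $i=1,2$, then the action is approximation regular and
\[
s(G_1*_HG_2,X)=s(G_1,X)+s(G_2,X)-1+\frac1{|H|}.
\]
Taking $X$ to be a point gives the same statements for sofic groups.
\end{theorem}

\begin{proof}
The inequalities come from Theorem~\ref{T-lower}, \eqref{E-MV}, and Lemma~\ref{L-upper}.
Under the additional hypotheses we have $b(H)=1-|H|^{-1}$, and the two ends of the chain agree.
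\end{proof}

The conclusion says that $s(G,X)=b(G)$, so the theorem can be iterated. The condition $\beta_1^{(2)}(H)=0$ holds for amenable groups,
groups with property~(T), direct products of two infinite groups, and fundamental groups of closed hyperbolic $3$-manifolds.

\section{Rich actions of virtually RFRS groups}\label{S-rich}

\begin{definition}
An action $G\acts(X,\mu)$ is \emph{rich} if for every finite index subgroup $\Delta\leq G$ there is a measurable equivariant map $X\to G/\Delta$.
\end{definition}

The translation action on the profinite completion $\widehat G$ is rich, and it is sofic when $G$ is residually finite.
Richness allows a model to see the cuts made in Lemma~\ref{L-reroute}.
The next lemma is a relative form of the bound of sofic dimension by cost from \cite{DKPOE}.

\begin{lemma}\label{L-count}
Let $G\acts(X,\mu)$ be an action and $K$ the subgroup generated by a finite set $A\subseteq G$.
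Let $\Omega=K/\Delta$ be finite, let $f:X\to\Omega$ be measurable and $K$-equivariant, and let $\Sigma\subseteq A\times\Omega$ be spanning.
Let $E\subseteq G$ be finite, put $\rho=|\Sigma\setminus(E\times\Omega)|/|\Omega|$, and let $\eps>0$.
Then for all sufficiently fine tests $\tau$ and all large $d$,
\[
N_{A\cup E}(\tau,d)\leq N_E(\tau,d)\,d^{(\rho+\eps)d}.
\]
\end{lemma}

\begin{proof}
For each $(a,\omega)\in A\times\Omega$ fix a word $w_{a,\omega}\in\Fb(A)$ which equals $a$ in $K$ and whose path from $\omega$
in the Schreier graph of $\Omega$ uses only edges of $\Sigma$. Let $\eps'>0$.
Given a $\tau$-model $(\sigma,\varphi)$ on $d$ points, put $\chi=f\circ\varphi$ and let $\Fb(A)$ act through $\sigma|_A$.
If $\tau$ is fine enough then the fibres of $\chi$ have size at most $(1+\eps')d/|\Omega|$.
Moreover, for all but at most $\eps'd$ exceptional pairs $(a,v)$, the path spelled by $w_{a,\chi(v)}$ from $v$ ends at $\sigma_av$
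and is mapped by $\chi$ to the corresponding path in $\Omega$.

It follows that $\sigma|_{A\cup E}$ can be recovered from the following data: the restriction $\sigma|_E$, the map $\chi$,
the values $\sigma_av$ with $(a,\chi(v))\in\Sigma$ and $a\notin E$, the set of exceptional pairs, and the values $\sigma_av$ on those pairs.
The number of possibilities is at most
\[
N_E(\tau,d)\cdot|\Omega|^d\cdot d^{\rho(1+\eps')d}\cdot2^{|A|d}\cdot d^{\eps'd}.
\]
It remains to choose $\eps'$ with $(\rho+1)\eps'<\eps$.
\end{proof}

\begin{theorem}\label{T-rich}
Let $G$ be finitely presented and virtually RFRS. Then every rich sofic action of $G$ satisfies $s(G,X)=\slower(G,X)=b(G)$.
\end{theorem}

\begin{proof}
By Theorem~\ref{T-lower} we need only show that $s(G,X)\leq b(G)$. Suppose that a finite index subgroup $\Delta\leq G$ is generated by $n$ elements.
Let $A$ consist of these elements and representatives for the nontrivial left cosets of $\Delta$.
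Then $A$ generates $G$ and $A\times\{\Delta\}$ is spanning. So Lemma~\ref{L-count} with $E=\emptyset$ gives
\begin{equation}\label{E-rank}
s(G,X)\leq1+\frac{n-1}{[G:\Delta]}.
\end{equation}
If $G$ is finite we are done on taking $\Delta$ to be trivial. Otherwise let $\Gamma\leq G$ be an RFRS subgroup of finite index, and let $\eps>0$.
Apply Lemma~\ref{L-reroute}(2) to $\Gamma$ to obtain $\Delta$ and $\Sigma$. The group $\Delta$ acts freely on a connected graph whose quotient
has $[\Gamma:\Delta]$ vertices and $|\Sigma|\leq(b(\Gamma)+\eps)[\Gamma:\Delta]$ edges.
It is therefore generated by $|\Sigma|-[\Gamma:\Delta]+1$ elements. Since $b(\Gamma)-1=[G:\Gamma](b(G)-1)$, we get from \eqref{E-rank} that
\[
s(G,X)\leq1+\frac{b(\Gamma)-1+\eps}{[G:\Gamma]}\leq b(G)+\eps .\qedhere
\]
\end{proof}

Applying this to each of the four groups in \eqref{E-MV} yields an exact formula.

\begin{theorem}\label{T-rich amalgam}
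Let $G_1$, $G_2$, and $H$ be finitely presented, and suppose that $G=G_1*_HG_2$ is virtually RFRS.
Let $G\acts(X,\mu)$ be a sofic action which is rich for each of $G$, $G_1$, $G_2$, and $H$. Then all four actions are approximation regular and
\[
s(G,X)=s(G_1,X)+s(G_2,X)-s(H,X)+\kappa .
\]
In particular the correction term vanishes if $\beta_1^{(2)}(H)=0$ or $\beta_2^{(2)}(G)=0$.
\end{theorem}

\begin{remark}\label{R-examples}
Suppose that $G$ is hyperbolic and virtually compact special and that $G_1$, $G_2$, and $H$ are quasiconvex. Then the hypotheses hold for $X=\widehat G$.
Indeed $G$ is virtually RFRS \cite{Ago08} and its quasiconvex subgroups are separable \cite{HagWis08}.
So if $K'$ has finite index in a quasiconvex subgroup $K$, there is a finite index normal subgroup $N\leq G$ with $N\cap K\leq K'$,
and $G/N$ then maps $K$-equivariantly to $K/K'$.

The term $\kappa$ cannot be omitted in general. For the profinite action of $F_2\times F_2=(F_2\times\Zb)*_{F_2}(F_2\times\Zb)$
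the formula reads $1=1+1-2+\kappa$.
\end{remark}

\section{Amalgamation over free subgroups}\label{S-free}

So far the soficity of the amalgam has been a hypothesis. In this section it is part of the conclusion, and one of the factors is arbitrary.

Let $\Gamma$ be an RFRS group and $H\leq\Gamma$ a free subgroup with finite free basis $B$. Following \cite{AntJai22}, we call $H$
\emph{$L^2$-independent} if the vectors $(a-1)\otimes1$ for $a\in B$ are linearly independent in $I_\Gamma\otimes_{\Qb\Gamma}\cD(\Gamma)$.
Cyclic subgroups always have this property. When $\Gamma$ is free of finite rank, Jaikin-Zapirain \cite[Cor.~1.2]{Jai24} showed that it holds
exactly when $H$ is \emph{compressed}, meaning that no subgroup of $\Gamma$ containing $H$ has smaller rank than $H$.

In the next two lemmas $G_1$ is a nontrivial finitely presented RFRS group, $H\leq G_1$ is an $L^2$-independent free subgroup of finite rank $k$,
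and $G_2$ is a countable group containing $H$. We fix an action of $G=G_1*_HG_2$ on $(X,\mu)$ whose restrictions to $G_1$ and $G_2$ are sofic
and whose restriction to $G_1$ is rich. Choose a finite generating set $A\subseteq G_1$ such that $B=A\cap H$ is a free basis of $H$.
By independence there is a basis $T$ with $B\subseteq T\subseteq A$. The set $T'=T\setminus B$ has cardinality $b(G_1)-k$.

\begin{lemma}\label{L-free upper}
We have $s(G,X)\leq s(G_2,X)+|T'|$ and $\slower(G,X)\leq\slower(G_2,X)+|T'|$.
\end{lemma}

\begin{proof}
Let $\eps>0$ and take $\Omega$ and $\Sigma$ from Lemma~\ref{L-reroute}(2) for $G_1$. By richness there is a $G_1$-equivariant map $X\to\Omega$.
If $E\subseteq G_2$ is finite and contains $B$ then $|\Sigma\setminus(E\times\Omega)|\leq(|T'|+\eps)|\Omega|$.
So Lemma~\ref{L-count} gives $N_{A\cup E}(\tau,d)\leq N_E(\tau,d)d^{(|T'|+2\eps)d}$ for fine $\tau$ and large $d$.
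Models for $G\acts X$ restrict to models for $G_2\acts X$, and both inequalities follow from \eqref{E-gen}.
\end{proof}

For the lower bound we pull back models of a free product along the cocycle of Lemma~\ref{L-reroute}.
This is a counting version of Son's criterion for soficity \cite[Prop.~3.2]{Son26}.
We use two results from \cite[Lemma~6.3 and Cor.~6.5]{DKP}. Every action of a free product satisfies
$\slower(K_1*K_2,X)\geq\slower(K_1,X)+\slower(K_2,X)$, and every action of a free group of finite rank $r$ satisfies $s(F_r,X)=\slower(F_r,X)=r$.

\begin{lemma}\label{L-free lower}
We have $\slower(G,X)\geq\slower(G_2,X)+|T'|$.
\end{lemma}

\begin{proof}
Let $\widetilde G=G_1*G_2*\Fb(T')$, and write $\widetilde T=\{\tilde a:a\in T'\}$ for the free generators of the last factor.
Let $\pi:\widetilde G\to G$ be the inclusion on $G_1$ and $G_2$ and send $\tilde a$ to $a$. Then $\widetilde G$ acts on $X$ through $\pi$.
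By the results just quoted,
\[
\slower(\widetilde G,X)\geq\slower(G_1,X)+\slower(G_2,X)+|T'| .
\]
For finite $E\subseteq G_2$, counting the restrictions to $A\subseteq G_1$ separately gives
\[
\slower_{A\cup E\cup\widetilde T}(\widetilde G,X)\leq s(G_1,X)+\slower_{E\cup\widetilde T}(\widetilde G,X).
\]
By Theorem~\ref{T-rich} we have $s(G_1,X)=\slower(G_1,X)<\infty$. Using \eqref{E-gen} we deduce that
\[
\sup_{E\subseteq G_2}\slower_{E\cup\widetilde T}(\widetilde G,X)\geq\slower(G_2,X)+|T'| .
\]
It is therefore enough to show that for every test $\tau=(F,\cP,\delta)$ for $G\acts X$ there is a test $\tilde\tau$ for $\widetilde G\acts X$ such that
\begin{equation}\label{E-pullback}
N_{E\cup T'}(\tau,d)\geq N_{E\cup\widetilde T}(\tilde\tau,d)
\end{equation}
for all $d$ and all finite $E\subseteq G_2$.

Put $S=A\cup G_2\subseteq G$. Then $G=\langle S\,|\,R_1\cup R_2\rangle$, where $R_1\subseteq\Fb(A)$ is a finite set of defining relators for $G_1$
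and $R_2$ is the multiplication table of $G_2$. Represent each $g\in G$ by a word $\bar g\in\Fb(S)$, with $\bar e$ empty and $\bar g=g$ for $g\in S\setminus\{e\}$.
Let $\eps>0$. Take $\Omega$ and $\alpha$ from Lemma~\ref{L-reroute}(1) for $G_1$, $R_1$, and $\eps$, and take a $G_1$-equivariant map $f:X\to\Omega$.
Let $\iota:G_1*\Fb(T)\to\widetilde G$ be the homomorphism which is the identity on $G_1$ and on $\widetilde T$
and which sends $\tilde a$, for $a\in B$, to the element $a$ of the factor $G_2$. Define a cocycle $\gamma:\Fb(S)\times X\to\widetilde G$ by
\[
\gamma(a,x)=\iota(\alpha(a,f(x)))\quad(a\in A),\qquad\gamma(g,x)=g\in G_2\quad(g\in G_2).
\]
By (b), the two prescriptions agree on $A\cap G_2=B$.

Write $\gamma_g(x)=\gamma(\bar g,x)$. Each $\gamma_g$ is measurable with finite range, and $\pi(\gamma_g(x))=g$ by (a).
The function $\gamma(r,\cdot)$ is trivial for $r\in R_2$, and by (c) it is trivial off a set of measure less than $\eps$ for $r\in R_1$.
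By the cocycle identity and the invariance of $\mu$, if $w$ is a product of $j$ conjugates of relators and their inverses then
$\gamma(w,\cdot)$ is trivial off a set of measure at most $j\eps$.
Apply this to the finitely many words $(\overline{gh})^{-1}\bar g\bar h$ with $g,h\in F$, which do not depend on $\eps$.
We can then fix $\eps$ so that
\begin{equation}\label{E-almost}
\mu\{x:\gamma_{gh}(x)\neq\gamma_g(hx)\gamma_h(x)\}<\delta/2\qquad(g,h\in F).
\end{equation}

Let $(\tilde\sigma,\varphi)$ be a $\tilde\tau$-model on $V=\{1,\dots,d\}$. For $g\in G$ define $\sigma'_g:V\to V$ by
\[
\sigma'_gv=\tilde\sigma_{\gamma_g(\varphi(v))}v .
\]
We say that a statement holds for \emph{most} $v$ if the proportion of exceptions can be made as small as we like, uniformly over all models,
by taking $\tilde\tau$ fine enough. Let $F'=F\cup F^2$. Take a finite measurable partition $\cQ$ of $X$ with respect to which
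the functions $\gamma_g$ and $\gamma_g(g^{-1}\,\cdot\,)$ and the sets $gY$ are measurable for all $g\in F'$ and $Y\in\cP$.
The finitely many values of $\gamma_g$ all act on $X$ as $g$ does. So (M4) for $\tilde\sigma$ shows that, for $g\in F'$ and most $v$,
\begin{equation}\label{E-cell}
\varphi(\sigma'_gv)\text{ and }g\varphi(v)\text{ lie in the same cell of }\cQ .
\end{equation}
For such $v$ the element $\gamma_g(\varphi(v))$, and hence $v$ itself, is determined by $\sigma'_gv$.
Thus $\sigma'_g$ agrees at most points with a permutation $\sigma_g$.
We take $\sigma_g=\sigma'_g$ whenever $\sigma'_g$ is already a permutation, and choose $\sigma_g$ arbitrarily for the remaining $g\notin F'$.
In particular $\sigma_g=\tilde\sigma_g$ for $g\in G_2$ and $\sigma_a=\tilde\sigma_{\tilde a}$ for $a\in T'$.

It remains to check that $(\sigma,\varphi)$ is a $\tau$-model when $\tilde\tau$ is fine enough.
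Condition (M3) is inherited, and (M4) follows from \eqref{E-cell}. If $g\neq e$ then the finitely many values of $\gamma_g$ are nontrivial,
so (M2) follows from (M2) for $\tilde\sigma$. Finally let $g,h\in F$. For most $v$, writing $x=\varphi(v)$, we have by \eqref{E-cell} and (M1) for $\tilde\sigma$ that
\[
\sigma_g\sigma_hv=\tilde\sigma_{\gamma_g(hx)}\tilde\sigma_{\gamma_h(x)}v=\tilde\sigma_{\gamma_g(hx)\gamma_h(x)}v
\qquad\text{and}\qquad\sigma_{gh}v=\tilde\sigma_{\gamma_{gh}(x)}v .
\]
Applying (M3) to the sets in \eqref{E-almost} now gives (M1). This proves \eqref{E-pullback}.
\end{proof}

\begin{theorem}\label{T-free}
Let $G_1$ be a finitely presented RFRS group, $H\leq G_1$ an $L^2$-independent free subgroup of finite rank, and $G_2$ a countable group containing $H$.
Let $G_1*_HG_2\acts(X,\mu)$ be an action whose restrictions to $G_1$ and $G_2$ are sofic and whose restriction to $G_1$ is rich.
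Then the action is sofic and
\[
\slower(G_1*_HG_2,X)=\slower(G_1,X)+\slower(G_2,X)-\slower(H,X).
\]
If the restriction to $G_2$ is approximation regular then so is the action, and the same formula holds for $s$.
\end{theorem}

\begin{proof}
We may assume that $G_1$ is nontrivial. We have $s(H,X)=\slower(H,X)=k$, and $s(G_1,X)=\slower(G_1,X)=b(G_1)$ by Theorem~\ref{T-rich}.
Since $|T'|=b(G_1)-k$, the formulas follow from Lemmas~\ref{L-free upper} and~\ref{L-free lower}.
The action is sofic because its lower sofic dimension is nonnegative.
\end{proof}

The second example in Remark~\ref{R-examples} shows that $L^2$-independence cannot be dropped.
Richness on $G_1$ can always be arranged by enlarging the action, and this has a consequence for soficity alone.

\begin{corollary}
Let $H$ be a compressed subgroup of a finitely generated free group $G_1$, and let $G_2\geq H$ be a countable group all of whose actions are sofic.
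Then all actions of $G=G_1*_HG_2$ are sofic, and so $G$ is a sofic group.
In particular this holds when $G_2$ is free of finite rank, for every embedding of $H$ into $G_2$.
\end{corollary}

\begin{proof}
Given an action $G\acts X_0$, let $X$ be its product with the action of $G$ coinduced from $G_1\acts\widehat{G}_1$.
The restriction of $G\acts X$ to $G_1$ is rich, and it is sofic because $G_1$ is free.
Free groups of finite rank are RFRS, so $G\acts X$ is sofic by Theorem~\ref{T-free}. Composing its models with the projection to $X_0$ shows that $G\acts X_0$ is sofic.
\end{proof}

\begin{question}
Is $s(G)\leq b(G)$ for every finitely presented group $G$?
\end{question}

By Theorem~\ref{T-lower}, a positive answer would give $s(G,X)=\slower(G,X)=b(G)$ for all sofic actions of finitely presented groups.
The formula of Theorem~\ref{T-rich amalgam} would then hold without the RFRS and richness hypotheses.
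Bounding sofic dimension by cost is unlikely to be enough for this. The amalgam constructed in \cite{Ope26} has free actions with costs tending to one,
while its Bernoulli action has cost greater than one.

\end{document}
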